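\documentclass{amsart}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsfonts,enumerate,hyperref}
\usepackage{a4wide}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[]{Almost uniform convergence of noncommutative martingales below $L_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $1\leq p<2$, we determine all the filtrations of noncommutative probability spaces whose $L_p$-martingales converge almost uniformly. Any filtration splits the algebra into three central pieces. On the first one, convergence holds for all of $L_1$. On the second one, it holds for $L\log L$ and fails for $L_1$. On the third one, which is the whole algebra for the usual filtrations of II$_1$ factors, the exact condition is square integrability: every integrable distribution with infinite second moment is that of an element whose martingale is unbounded on every nonzero projection. The proof combines two constructions of divergent martingales with Popa's intertwining theorem.
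\end{abstract}

\maketitle

\section{Introduction}

Almost everywhere convergence has two standard counterparts on a noncommutative probability space $(\M,\tau)$. A sequence $(Y_n)$ of measurable operators converges to $Y$ {\it almost uniformly} (a.u.) if for every $\eps>0$ one can find a projection $e\in\M$ with
$$\tau(1-e)<\eps\qquad\textrm{and}\qquad \lim_{n\to\infty}\|(Y_n-Y)e\|_\infty=0.$$
It converges {\it bilaterally almost uniformly} if this holds with $e(Y_n-Y)e$ in place of $(Y_n-Y)e$. These notions have their origin in the work of Segal \cite{Seg53}, and they are the ones used in the ergodic theorems of Lance \cite{Lan76} and Yeadon \cite{Yea77}. For martingales, Cuculescu \cite{Cuc71} obtained bilateral convergence under the sole assumption of boundedness in $L_1$. The one-sided convergence holds in $L_p$ for $p\geq 2$ (see \cite{Jun02,DeJu04,HJP16}) and, by a result of Hong, Junge and Parcet \cite{HJP16}, in the column Hardy spaces. Defant and Junge \cite{DeJu04} showed that the one-sided Doob inequality is false for $p<2$. Hong and Ricard \cite{HoRi} then proved that the convergence itself may fail: they exhibited a filtration, built on an infinite tensor product of matrix algebras, and for each $1\leq p<2$ an element of $L_p$ whose martingale does not converge a.u.

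Their example raises three questions. For which filtrations does the failure occur? What is the exact integrability needed for convergence? On how large a projection can a martingale diverge? In this paper we answer them by a statement valid for every filtration.

By a filtration we mean an increasing sequence $(\M_n)_{n\geq0}$ of unital von Neumann subalgebras generating $\M$. The trace preserving conditional expectations are denoted by $\E_n$, and the center-valued trace of $\M$ by $\T$. Let $z$ be a central projection. We say that $(Y_n)$ converges a.u. {\it on $z$} if $(Y_nz)$ converges a.u. We say that $x\in L_1(\M)$ {\it diverges everywhere on $z$} if
$$\sup_{n\geq 0}\|\E_n(x)e\|_\infty=\infty\qquad\textrm{for every nonzero projection } e\leq z.$$
In that case $(\E_n(x)e)$ cannot converge uniformly for any nonzero $e\leq z$. A property holds for a {\it generic} point of a complete metric space if it holds on a dense $G_\delta$ set.

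\begin{defn}
A projection $P\in\M$ is an {\it $n$-corner} if it commutes with $\M_n$ and $P\M P=\M_nP$. It is {\it split} if moreover $P\in \M_nc$ for some central projection $c$ of $\M$. A {\it corner} is an $n$-corner for some $n$. We let $z_1$ be the smallest central projection that dominates the type I part of $\M$ and all the split corners. We define $z_2\geq z_1$ in the same way, using all the corners.
\end{defn}

\begin{thm}\label{thm:main}
Let $(\M,\tau)$ be any probability space, equipped with any filtration.
\begin{enumerate}[{\rm (i)}]
\item Every $L_1$-bounded martingale converges a.u. on $z_1$, whereas a generic positive element of $L_1(\M)$ diverges everywhere on $1-z_1$.
\item If $x$ belongs to the Hardy space $H_1(\M)$, in particular if $x\in L\log L(\M)$, then $(\E_n(x))$ converges a.u. on $z_2$.
\item Let $y\in L_1(\M)$ be such that $\T(|y|^2)=\infty$ almost everywhere on $1-z_2$. Then $u^*yu$ diverges everywhere on $1-z_2$ for a generic unitary $u\in\M$, the unitary group being endowed with the norm distance.
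\item Assume that $z_2\neq1$ and let $0\leq f\in L_1(0,1)\setminus L_2(0,1)$. There is a positive $x\in L_1(\M(1-z_2))$, with the same distribution as $f$ for the normalized trace of $\M(1-z_2)$, which diverges everywhere on $1-z_2$.
\end{enumerate}
\end{thm}

Thus all $L_1$-martingales converge a.u. if and only if $z_1=1$. For any given $1<p<2$, all $L_p$-martingales converge a.u. if and only if $z_2=1$. When $\M$ is of type II$_1$, we shall see that
\begin{equation}\label{eq:formula}
\tau(1-z_2)=\lim_{n\to\infty}\ \sup_{\|x\|_\infty\leq1}\|x-\E_n(x)\|_2^2 ,
\end{equation}
so $z_2=1$ means that $\E_n$ tends to the identity uniformly on the unit ball of $\M$. For factors, the theorem is a trichotomy.

\begin{cor}\label{cor:factor}
For a filtration of a {\rm II}$_1$ factor $\M$, exactly one of the following occurs.
\begin{enumerate}[{\rm (a)}]
\item Some $\M_n$ has a nonzero direct summand of the form $P\M P$. Then all $L_1$-bounded martingales converge a.u.
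\item There are nonzero corners, but none of them is split. Then a.u. convergence holds for $L\log L(\M)$ and fails for $L_1(\M)$.
\item There is no nonzero corner. Then the martingales of all the unitary conjugates of $y\in L_1(\M)$ converge a.u. if and only if $y\in L_2(\M)$. If $y\notin L_2(\M)$, a generic conjugate of $y$ diverges everywhere.
\end{enumerate}
\end{cor}

All three cases occur in the hyperfinite factor $\R$, see Section \ref{sec:ex}. Case (c) is the usual one, and it contains every filtration by finite dimensional algebras. For the dyadic filtration of $\R$, for instance, a.u. convergence holds on a rearrangement invariant space $E(\R)$ if and only if $E\subset L_2$. It therefore fails on the Lorentz spaces $L_{2,q}$, $q>2$, which lie inside every $L_p$ with $p<2$. Case (b) shows that the exponent $p=1$ can behave differently from all the others. In that case we do not identify the exact convergence class between $H_1$ and $L_1$.

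It was observed in \cite{HoRi} that for $p>1$ the obstruction has to come from the row Hardy space. Both of our constructions create a long row of martingale differences with orthogonal right supports. They do not use the matrix estimates of \cite{HoRi}. The structural part of the argument adapts ideas from subfactor theory: Popa's intertwining theorem \cite{Pop06}, the bases and the inequality of Pimsner and Popa \cite{PiPo86}, and Christensen's principle \cite{Chr79} that uniformly close subalgebras have matching corners.

\section{Preliminaries}

Throughout, $\tau$ is a normal faithful tracial state on $\M$. The spaces $L_0(\M)$ and $L_p(\M)$ are as in \cite{PiXu03}, and $s(h)$ is the support of a positive operator $h$. The map $\T$ is extended to positive measurable operators with values in $[0,\infty]$. By the comparison theorem, any two projections $e,e'$ have equivalent subprojections with center-valued trace $\min\{\T(e),\T(e')\}$. Also $\T(e\wedge e')\geq \T(e)-\T(1-e')$.

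We use the following standard facts without further mention. Almost uniform convergence is equivalent to the corresponding Cauchy condition. It is stable under sums, and under right multiplication by a fixed $b\in L_0(\M)$; for the latter, pass from $e$ to a large projection $e'$ such that $be'=ebe'$ is bounded. If $P_j\leq z$ are projections with $\tau(z-P_j)\to0$ and each sequence $(Y_nP_j)_n$ converges a.u., then $(Y_n)$ converges a.u. on $z$. In particular, convergence on a family of central projections implies convergence on its supremum.

Write $d_j=\E_j-\E_{j-1}$ with $\E_{-1}=0$. The Hardy space $H_1^c$ is normed by $\|(\sum_j|d_j(x)|^2)^{1/2}\|_1$, and one sets $H_1^r=(H_1^c)^*$ (adjoints) and $H_1=H_1^c+H_1^r$. We rely on the following known results.

\begin{enumerate}[(K1)]
\item (\cite{Cuc71}) An $L_1$-bounded martingale converges bilaterally almost uniformly, and it is a linear combination of four positive martingales.
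\item (\cite{HJP16}) If $x\in H_1^c$, in particular if $x\in L_2(\M)$, then $\E_n(x)\to x$ a.u.
\item (\cite[Appendix]{PiXu97}) For $x\in H_1^r$ and $b\in\M$,
$$|\tau(b^*x)|\leq\sqrt2\,\|x\|_{H_1^r}\sup_n\Big\|\E_n\sum_{j\geq n}d_j(b)d_j(b)^*\Big\|_\infty^{1/2}.$$
\item (\cite{Ran05}) One has $\|x\|_{H_1}\leq C(p-1)^{-1}\|x\|_p$ for $1<p\leq2$. Hence $L\log L(\M)\subset H_1$, by Yano's extrapolation.
\item (\cite[Theorem 2.1 and Corollary 2.3]{Pop06}) Let $r\in\M$ be a projection, and suppose that $\|\E_n(u)\|_2$ is bounded below by a positive constant on the unitary group of $r\M r$. Then there are a projection $q\leq r$, a $*$-homomorphism $\psi:q\M q\to\M_n$ and a nonzero partial isometry $v\in q\M$ such that
\begin{equation}\label{eq:popa}
xv=v\psi(x),\qquad x\in q\M q.
\end{equation}
\end{enumerate}

\begin{lem}\label{lem:bv}
If $\sum_{k\geq1}\|y_k\|_1<\infty$, then the series $\sum_k y_k$ converges a.u.
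\end{lem}

\begin{proof}
Let $\xi_k$ be independent random variables on $\Omega$, equal to $1-2^k$ with probability $2^{-k}$ and to $1$ otherwise. They are centered and $\|\xi_k\|_1\leq2$. So $\sum_k\xi_k\otimes y_k$ is in $H_1^c$ for the filtration $L_\infty(\sigma(\xi_1,\dots,\xi_n))\overline\otimes\M$, and this series converges a.u. by (K2). It remains to restrict to the event that all the $\xi_k$ equal $1$, which is an atom of $\sigma(\xi_1,\xi_2,\dots)$ of positive probability.
\end{proof}

To measure divergence we use a variant of the one-sided distribution function of \cite{CaRi,HoRi}. For a central projection $z$, $x\in L_1(\M)$ and $M>0$, put
$$\nu_z(x,M)=\sup\big\{\tau(e)\;:\; e\leq z \textrm{ a projection},\ \sup_n\|\E_n(x)e\|_\infty\leq M\big\}.$$

\begin{lem}\label{lem:baire}
Let $X$ be a complete metric space and let $\phi:X\to L_1(\M)$ be continuous. Assume that $\{t:\nu_z(\phi(t),M)\leq\eta\}$ is dense in $X$ for all $M,\eta>0$. Then $\phi(t)$ diverges everywhere on $z$ for a generic $t\in X$.
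\end{lem}

\begin{proof}
Let $F_k$ be the set of those $x\in L_1(\M)$ for which some $0\leq a\leq z$ satisfies $\tau(a)\geq1/k$ and $\sup_n\|\E_n(x)a\|_\infty\leq k$. An element lying in no $F_k$ diverges everywhere on $z$.

The set $F_k$ is closed. Indeed, let $x_i\to x$ with $x_i\in F_k$, and let $a$ be the weak-$*$ limit of a subnet of the associated $a_i$. Then $\tau(a)\geq 1/k$, and for $b\in\M$
$$|\tau(b\E_n(x)a)|=\lim_i|\tau(b\E_n(x_i)a_i)|\leq k\|b\|_1.$$
If $x\in F_k$, the projection $1_{[1/(2k),1]}(a)$ shows that $\nu_z(x,2k^2)\geq1/(2k)$. Hence $\phi^{-1}(F_k)$ is closed with empty interior, and Baire's theorem applies.
\end{proof}

\begin{lem}\label{lem:layer}
Let $h\in L_0(\M)$ be positive, with integer part $\lfloor h\rfloor$, and let $r$ be a projection. There are partial isometries $(w_k)_{k\geq1}$, with pairwise orthogonal initial projections $r_k=w_k^*w_k\leq r$, such that
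$$w_kw_k^*\leq 1_{[k,\infty)}(h)\qquad\textrm{and}\qquad \T\Big(\sum_k r_k\Big)=\min\{\T(r),\T(\lfloor h\rfloor)\}.$$
In particular $\sum_{k\leq K}w_kw_k^*\leq h$ for every $K$.
\end{lem}

\begin{proof}
Choose $w_k$ inductively, by applying the comparison theorem to $r-\sum_{j<k}r_j$ and $1_{[k,\infty)}(h)$. Then $\T(\sum_{k\leq K}r_k)=\min\{\T(r),\sum_{k\leq K}\T(1_{[k,\infty)}(h))\}$. We conclude since $\sum_k1_{[k,\infty)}(h)=\lfloor h\rfloor$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $z_*$ be the smallest central projection dominating all the corners, so that $z_2$ is the supremum of $z_*$ and of the type I part. Below $z_*$, the algebra will be described by finite bases.

\begin{defn}
A central projection $c$ is {\it tame} if there are $n_c\geq0$ and $m_1,\dots,m_k\in\M$ with $\sum_im_im_i^*=c$ such that, for all $l\geq n_c$ and $x\in L_1(\M)$,
\begin{equation}\label{eq:tame}
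xa_l=\sum_{i=1}^km_i\E_l(m_i^*x),\qquad\textrm{where } a_l=\sum_{i=1}^km_i\E_l(m_i^*).
\end{equation}
\end{defn}

\begin{lem}\label{lem:structure}
\begin{enumerate}[{\rm (i)}]
\item Let $c$ be tame and $l\geq n_c$. Then $0\leq a_l\leq c$, and $P_l=1_{[2/3,1]}(a_l)$ is an $l$-corner. Moreover $\|c-a_l\|_2\to0$ and $\tau(c-P_l)\to0$.
\item Every central projection below $z_*$ is a countable orthogonal sum of tame ones.
\item If $r\leq 1-z_*$ is a projection, then for all $n\geq 0$ and $\delta>0$ there is a unitary $u$ of $r\M r$ with $\|\E_n(u)\|_2\leq\delta$.
\end{enumerate}
\end{lem}

The two key estimates are the following.

\begin{prop}\label{prop:div}
Let $M>0$ and $0<\eta\leq1$.
\begin{enumerate}[{\rm (i)}]
\item Let $z=1-z_2$, and let $y\in L_1(\M)$ satisfy $\T(|y|^2)=\infty$ on $z$. There is a unitary $U\in\M$ with $\|U-1\|_\infty\leq\eta$ and $\nu_z(U^*yU,M)\leq\eta$.
\item Let $c\leq1-z_1$ be tame. There is a positive $X\in L_1(\M)$ with $\|X\|_1\leq\eta$ and $\nu_c(X,M)\leq\eta$.
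\end{enumerate}
\end{prop}

They are matched by two convergence results.

\begin{prop}\label{prop:conv}
\begin{enumerate}[{\rm (i)}]
\item An $L_1$-bounded martingale converges a.u. on the type {\rm I} part of $\M$, and on the central support of any split corner.
\item If $x\in H_1$, then $(\E_n(x))$ converges a.u. on any tame projection.
\end{enumerate}
\end{prop}

The propositions are established in Sections \ref{sec:est} and \ref{sec:conv}, and Lemma \ref{lem:structure} in Section \ref{sec:struct}. We first explain how the theorem follows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (ii) and the first half of (i) follow from Proposition \ref{prop:conv}, Lemma \ref{lem:structure} (ii) and (K4).

For (iii), note that Proposition \ref{prop:div} (i) applies to every unitary conjugate of $y$. So the map $u\mapsto u^*yu$ satisfies the assumption of Lemma \ref{lem:baire}.

For (iv), the algebra $\M(1-z_2)$ is of type II$_1$. It thus contains an increasing family of projections $(e_t)_{0\leq t\leq1}$ with $\T(e_t)=t(1-z_2)$. The element $y=\int_0^1f(t)\,de_t$ has the distribution of $f$, and $\T(y^2)=\infty$ on $1-z_2$. We take for $x$ a conjugate of $y$ given by (iii).

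For the second half of (i), write $z_2-z_1\leq z_*$ as a countable sum of tame projections. Let $c$ be either one of them or $1-z_2$. There are positive $X$ of arbitrarily small $L_1$-norm with $\nu_c(X,M)\leq\eta$: use Proposition \ref{prop:div} (ii) in the first case, and small multiples of the element from (iv) in the second. For $b\in\M_+$ we have $\nu_c(b+X,M)\leq\nu_c(X,M+\|b\|_\infty)$. As $\M_+$ is dense in the positive cone of $L_1(\M)$, Lemma \ref{lem:baire} shows that a generic positive element diverges everywhere on $c$. It then does so for all these $c$ at once. Finally, a nonzero projection $e\leq1-z_1$ satisfies $ec\neq0$ for one of them.
\end{proof}

In a II$_1$ factor, $z_1$ and $z_2$ are $0$ or $1$, and $\T=\tau$. Corollary \ref{cor:factor} thus follows from the theorem and (K2).

\section{Proof of the estimates}\label{sec:est}

\subsection{Small rotations}

The model is the row $\sum_k\eps_k\otimes e_{1,k}$, with independent signs $\eps_k$. We create such a row by slightly rotating the spectral subspaces where $|y|$ is large into those where it is small. The unitaries of Lemma \ref{lem:structure} (iii) play the role of the signs.

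\begin{proof}[Proof of Proposition \ref{prop:div} {\rm (i)}]
Put $\theta=\eta/4$. Choose $R>0$ such that $r'=z1_{[0,R]}(|y|)$ satisfies $\tau(z-r')<\theta$. Then choose $L>R$ with $(2M+R+1)/L\leq\theta$.

Apply Lemma \ref{lem:layer} to $h=\theta^2|y|^2/L^2$ and $r'$. Since $\T(\lfloor h\rfloor)=\infty$ on $z$, we get $\sum_kr_k=r'$. Fix $K$ such that $r=\sum_{k\leq K}r_k$ still satisfies $\tau(z-r)<\theta$. From now on $1\leq k\leq K$. The final projections of the $w_k$ lie below $q=1_{[L/\theta,\infty)}(|y|)$, and $qr=0$. Set $v_k=L|y|^{-1}qw_k$. Then
$$\sum_kv_kv_k^*\leq L^2|y|^{-2}qh=\theta^2q\qquad\textrm{and}\qquad yv_k=L\tilde w_k,$$
where $\tilde w_k$ is a partial isometry with initial projection $r_k$.

Let $u_k$ be unitaries of $r_k\M r_k$, to be chosen below, and define
$$v=\sum_kv_ku_k,\qquad U=\exp(v-v^*),\qquad x=U^*yU,\qquad g_k=L\tilde w_ku_k,\qquad g=yv=\sum_kg_k.$$
As the $r_k$ are orthogonal, $vv^*=\sum_kv_kv_k^*\leq\theta^2$ and
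\begin{equation}\label{eq:g}
g_k^*g_k=L^2r_k,\qquad \sum_k\|g_k\|_1\leq L,\qquad \|g\|_2^2=\sum_k\|g_k\|_2^2\leq L^2 .
\end{equation}
Since $v=qvr$ and $qr=0$, we have $\|U-1\|_\infty\leq\|v\|_\infty\leq\theta$, and the exponential series gives $Ur=r\cos|v|+v\operatorname{sinc}|v|$, where $\operatorname{sinc}t=t^{-1}\sin t$. Therefore $\|yUr-g\|_2\leq R+\theta L$. Writing $xr-g=U^*(yUr-g)+(U^*-1)g$, we obtain, for any choice of the $u_k$,
\begin{equation}\label{eq:rem}
\|xr-g\|_2\leq R+2\theta L .
\end{equation}

We now choose the $u_k$ so that the $g_k$ are almost martingale differences. Let $\delta=1/(K(K+3))$. First fix $n_0$ such that, for all $n\geq n_0$, all $k$ and every unitary conjugate $x$ of $y$,
\begin{equation}\label{eq:n0}
L\|\tilde w_k-\E_n(\tilde w_k)\|_2\leq\delta/2\qquad\textrm{and}\qquad\|\E_n(xr)-\E_n(x)r\|_1\leq\delta .
\end{equation}
To see that the second condition can be met, put $b=r-\E_n(r)$ and write $y=y'+y''$ with $y'$ small in $L_1$ and $y''$ bounded. The left hand side equals $\|\E_n(xb)-\E_n(x)b\|_1$, which is at most $2\|y'\|_1+2\|y''\|_\infty\|b\|_1$.

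Given $n_{k-1}$, Lemma \ref{lem:structure} (iii) provides $u_k$ with $L\|\E_{n_{k-1}}(u_k)\|_2\leq\delta/2$. By \eqref{eq:n0}, $\|\E_{n_{k-1}}(g_k)\|_2\leq\delta$. Next we take $n_k>n_{k-1}$ with $\|g_k-\E_{n_k}(g_k)\|_2\leq\delta$. For $\Delta_k=\E_{n_k}-\E_{n_{k-1}}$, these choices give $\|\Delta_kg_k-g_k\|_2\leq2\delta$, and $\|\Delta_kg_j\|_2\leq\delta$ if $j\neq k$. Using \eqref{eq:n0} again,
\begin{equation}\label{eq:dec}
g_k=\Delta_k(x)r-\Delta_k(xr-g)+\rho_k,\qquad\|\rho_k\|_1\leq(K+3)\delta .
\end{equation}

Let $e\leq z$ be a projection with $\sup_n\|\E_n(x)e\|_\infty\leq M$, and put $e'=e\wedge r$. Then $\|\Delta_k(x)re'\|_\infty\leq2M$, and the $\Delta_k$ are pairwise orthogonal projections on $L_2(\M)$. So \eqref{eq:g}, \eqref{eq:rem}, \eqref{eq:dec} and the Cauchy-Schwarz inequality yield
\begin{align*}
L^2\tau(e')=\sum_k\tau(g_k^*g_ke')&\leq2M\sum_k\|g_k\|_1+L\|xr-g\|_2+LK(K+3)\delta\\
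&\leq L(2M+R+1)+2\theta L^2\leq 3\theta L^2 .
\end{align*}
Hence $\tau(e)\leq\tau(e')+\tau(z-r)\leq4\theta=\eta$.
\end{proof}

\subsection{Moving mass}

Fix a tame projection $c\leq1-z_1$, and put $s_l=c-P_l$ for $l\geq n_c$. This projection commutes with $\M_l$, and $\tau(s_l)\to0$. The absence of split corners allows us to move any positive element into $s_l$ without changing its past.

\begin{lem}\label{lem:move}
Let $y\in L_1(\M c)$ be positive, $l\geq n_c$ and $\eps>0$. There is a positive $y'\in L_1(\M)$ with
$$s(y')\leq s_l,\qquad\E_l(y')=\E_l(y),\qquad\|\T(y')-\T(y)\|_1\leq\eps .$$
\end{lem}

\begin{proof}
Let $c'\leq c$ be central. The kernel of the normal homomorphism $b\mapsto bs_l$ on $\M_lc'$ is generated by a central projection $Q$ of $\M_lc'$. Since $Qs_l=0$, we have $Q\leq P_l$, and so $Q\M Q=\M_lQ$. Thus $Q$ is a split corner below $1-z_1$, which forces $Q=0$.

Consequently the normal positive functional $b\mapsto\tau(yb)$ on $\M_lc'$ can be transported to $\M_lc's_l$. Its density there is a positive element, supported in $c's_l$, whose image under $\E_l$ is $\E_l(yc')$.

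Let $C$ be the convex set of all positive $y'\in L_1(\M)$ with $s(y')\leq s_l$ and $\E_l(y')=\E_l(y)$. They all have the same norm as $y$. By the above, for every finite central partition $c=\sum_ic_i$ there is $y'\in C$ with $\tau(y'c_i)=\tau(yc_i)$ for all $i$. Simple functions are norm dense in the center, so $\T(y)$ lies in the weak closure of $\T(C)$ in $L_1$. By convexity, it lies in the norm closure.
\end{proof}

We shall move the same mass $S$ times in a row. Each time, we add a positive term of relative size $\sigma^2$ and gain martingale differences of size $\sigma$.

\begin{proof}[Proof of Proposition \ref{prop:div} {\rm (ii)}]
Fix an integer $S\geq1$, and put $\sigma=S^{-1/2}$, $\eps=S^{-3}$ and $\eps_j=2^{-j-1}\eps$.

\smallskip
{\it Step 1: the moves.} In Step 2 we select, one after the other, finitely many positive elements $y_0,\dots,y_J$ of $\M c$. Each of them is {\it moved} as soon as it is selected, in the following sense. With $x^{(j)}=\sum_{i<j}(y_i'-y_i)$, we pick $l_j\geq n_c$, larger than the previous times, such that
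$$\|x^{(j)}-\E_{l_j}(x^{(j)})\|_1+\tau(s_{l_j})+\|s_{l_j}y_j\|_1\leq\eps_j .$$
We then let $y_j'$ be given by Lemma \ref{lem:move} for $y_j$, $l_j$ and $\eps_j$. At the end we put $x=x^{(J+1)}$, and we pick $l_{J+1}>l_J$ with $\|x-\E_{l_{J+1}}(x)\|_1\leq\eps_{J+1}$.

Clearly $\tau(x)=0$. As $\E_{l_j}(y_i'-y_i)=0$ for $i\geq j$, we have $\E_{l_j}(x)=\E_{l_j}(x^{(j)})$, and so
$$\|(\E_{l_{j+1}}-\E_{l_j})(x)-(y_j'-y_j)\|_1\leq2\eps_j .$$
Let $e\leq c$ be a projection with $\sup_n\|\E_n(x)e\|_\infty\leq M'$, and let $w\in\M$ be a contraction. We multiply by $w(1-s_{l_j})$ on the left, which kills $y_j'$, and by $e$ on the right. Taking traces gives
\begin{equation}\label{eq:witness}
|\tau(wy_je)|\leq2M'\|w\|_1+3\eps_j .
\end{equation}

\smallskip
{\it Step 2: the selection.} Since $\M c$ is of type II$_1$, we can write $c$ as a sum of orthogonal projections $r^{(1)},\dots,r^{(S)}$ with $\T(r^{(i)})=c/S$. We begin with $y_0=c/S$ and set $h_1=y_0'$. Then we perform $S$ rounds.

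Round $i$ starts from a positive $h_i\in L_1(\M c)$ with $\tau(s(h_i))\leq\eps$. Apply Lemma \ref{lem:layer} to $h_i$ and $r^{(i)}\wedge(1-s(h_i))$. Keep finitely many of the $w_k$, so that the sum of the discarded $r_k$ has trace at most $\eps$. Write $q_k=w_kw_k^*$ and
$$\rho_i=\sum_kr_k\leq r^{(i)},\qquad Q_i=\sum_kq_k\leq h_i .$$
Note that $w_k^2=0$, because $q_k\leq s(h_i)$ is orthogonal to $r_k$. In this round we select and move, in any order, the elements
$$y_{k,\pm}=\tfrac12(q_k\pm\sigma w_k)^*(q_k\pm\sigma w_k)=\tfrac12\big(q_k+\sigma^2r_k\pm\sigma(w_k+w_k^*)\big).$$
Their sum is $Q_i+\sigma^2\rho_i$. We let $h_{i+1}$ be the sum of the $y_{k,\pm}'$. It satisfies $\tau(s(h_{i+1}))\leq\sum_j\eps_j\leq\eps$, as required.

\smallskip
{\it Step 3: the estimates.} Let $\rho=\sum_i\rho_i$, a projection below $c$. By construction,
\begin{equation}\label{eq:pos}
x=\sum_{i=1}^S(h_i-Q_i)+h_{S+1}-\frac cS-\sigma^2\rho\geq-\frac2S .
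\end{equation}

Next, $\rho$ almost fills $c$. Put $t_i=\tau(\min\{c/S,\T(h_i)\})$, so that $t_1\geq\tau(c)/S-\eps$. We have $\lfloor h_i\rfloor\geq h_i-s(h_i)$ and $\T(r^{(i)}\wedge(1-s(h_i)))\geq c/S-\T(s(h_i))$. Hence Lemma \ref{lem:layer} gives $\tau(\rho_i)\geq t_i-2\eps$. On the other hand, $\T(h_{i+1})$ is within $\eps$ of $(1+\sigma^2)\T(\rho_i)$ in $L_1$, and $\T(\rho_i)\leq c/S$. Hence $t_{i+1}\geq\tau(\rho_i)-\eps$. By induction $\tau(\rho_i)\geq\tau(c)/S-3i\eps$, and therefore $\tau(c-\rho)\leq3S^2\eps$.

Finally, $w_k^*(y_{k,+}-y_{k,-})=\sigma r_k$ and $\|w_k^*\|_1=\tau(r_k)$. Summing \eqref{eq:witness} over all the elements selected in the $S$ rounds, we get $\sigma\tau(\rho e)\leq4M'+3\eps$. Thus
\begin{equation}\label{eq:final}
\nu_c(x,M')\leq S^{1/2}(4M'+3\eps)+3S^2\eps\leq4M'S^{1/2}+6S^{-1}.
\end{equation}

Set $X=S^{3/4}(x+2/S)$. It is positive by \eqref{eq:pos}, and $\|X\|_1=\tau(X)=2S^{-1/4}$. By \eqref{eq:final} with $M'=MS^{-3/4}+2S^{-1}$,
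$$\nu_c(X,M)\leq4MS^{-1/4}+8S^{-1/2}+6S^{-1}.$$
It suffices to take $S$ large.
\end{proof}

\section{Proof of the convergence results}\label{sec:conv}

\begin{proof}[Proof of Proposition \ref{prop:conv} {\rm (i)}]
Let $(x_n)$ be an $L_1$-bounded martingale. Suppose that $c$ is a central projection with $\M c$ of type I$_k$. For any projection $e$, the central support of $c(1-e)$ has trace at most $k\tau(1-e)$. So $e$ dominates a central $c'\leq c$ with $\tau(c-c')\leq k\tau(1-e)$, and the bilateral convergence in (K1) gives a.u. convergence on $c$. This settles the type I part.

Now let $P$ be a split $m$-corner, with central support $c$. Put $\N_n=\M_nc$ for $n\geq m$, so that $P\M P\subset\N_m$. Let $P_n$ be the central support of $P$ in $\N_n$. These projections increase, and their limit commutes with every $\M_n$, so it equals $c$. The span of $\N_nP\N_n$ is weak-$*$ dense in $\N_nP_n$, whence $P_n\M P_n\subset\N_n$. The trace preserving conditional expectation $\mathcal F_n:\M c\to\N_n$ therefore satisfies
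\begin{equation}\label{eq:F}
\mathcal F_n(y)P_n=P_nyP_n,\qquad y\in L_1(\M c).
\end{equation}

By (K1) we may assume that $x_n\geq0$. We pass to the filtration $(\N_n)$ by the classical change of measure. The element $\varphi_n=\E_n(c)$ is central in $\M_n$. Its support $Z_n$ is the smallest projection of $\M_n$ above $c$, so $(Z_n)$ decreases. Put $X_n=x_n\varphi_n^{-1}c$, the inverse being taken on $Z_n$. This is a positive element of $L_1(\N_n)$, and $x_nc=\varphi_nX_n$. For positive $b\in\M_n$,
$$\tau(X_{n+1}b)=\tau(x_{n+1}Z_{n+1}b)\leq\tau(x_{n+1}Z_nb)=\tau(x_nZ_nb)=\tau(X_nb).$$
Hence $D_n=X_n-\mathcal F_n(X_{n+1})$ is positive, and $\sum_{n\geq m}\|D_n\|_1\leq\tau(X_m)$ by telescoping.

Fix $j\geq m$. For $n\geq j$, \eqref{eq:F} gives $X_nP_j=D_nP_j+P_nX_{n+1}P_j$. Since $P_{n+1}$ commutes with $X_{n+1}$, we deduce
$$(X_{n+1}-X_n)P_j=(P_{n+1}-P_n)X_{n+1}P_j-D_nP_j .$$
The right support of the first term on the right has trace at most $\tau(P_{n+1}-P_n)$, which is summable in $n$. So, on projections of trace arbitrarily close to $1$, only finitely many of these terms are nonzero. The series $\sum_nD_nP_j$ converges a.u. by Lemma \ref{lem:bv}. Thus $(X_nP_j)_n$ converges a.u. for every $j$, and $(X_n)$ converges a.u. to some $Y=Yc$. Finally
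$$x_nc-Y=\varphi_n(X_n-Y)+(\varphi_n-c)Y$$
tends to $0$ a.u., because $\|\varphi_n\|_\infty\leq1$ and $\varphi_n\to c$ a.u. by (K2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conv} {\rm (ii)}]
By (K2) we may assume that $x\in H_1^r$. Let $c$ be tame, fix $l\geq n_c$, and let $m$ be one of the contractions $m_i$ in \eqref{eq:tame}. For $j>l$, choose a contraction $b_j\in\M_l$ such that
$$\|\E_l(m^*d_j(x))\|_1=\tau\big(b_j^*m^*d_j(x)\big)=\tau\big((d_j(m)b_j)^*x\big).$$
For any $J>l$, the element $b=\sum_{l<j\leq J}d_j(m)b_j$ satisfies $d_j(b)d_j(b)^*\leq d_j(m)d_j(m)^*$ for all $j$. Moreover
$$\E_n\sum_{j\geq n}d_j(m)d_j(m)^*=\E_n\big((m-\E_{n-1}m)(m-\E_{n-1}m)^*\big)\leq4 .$$
So (K3) gives $\sum_{j>l}\|\E_l(m^*d_j(x))\|_1\leq2\sqrt2\|x\|_{H_1^r}$. By \eqref{eq:tame}, it follows that $\sum_j\|d_j(x)a_l\|_1<\infty$.

By Lemma \ref{lem:bv}, $(\E_n(x)a_l)_n$ converges a.u. Multiplying on the right by $a_l^{-1}P_l$, so does $(\E_n(x)P_l)_n$. We conclude since $\tau(c-P_l)\to0$.
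\end{proof}

\section{Proof of Lemma \ref{lem:structure}}\label{sec:struct}

\begin{proof}[Proof of {\rm (i)}]
By \eqref{eq:tame}, the right multiplication by $a_l$ on $L_2(\M)$ is the operator $\sum_im_i\E_lm_i^*$. This operator lies between $0$ and $c$, and it commutes with the right action of $\M_l$. Hence $0\leq a_l\leq c$ and $a_l$ commutes with $\M_l$. Also $a_l\to\sum_im_im_i^*=c$ in $L_2(\M)$, and $\tau(c-P_l)\leq9\|c-a_l\|_2^2$.

It remains to check that $P_l\M P_l=\M_lP_l$. Let $x\in\M$ and $b_i=\E_l(m_i^*x)$. The row $(m_i)$ is a contraction, so
$$|xa_l|^2=\Big|\sum_im_ib_i\Big|^2\leq\sum_ib_i^*b_i=\E_l\Big(x^*\sum_im_ib_i\Big)=\E_l(x^*xa_l).$$
For positive $y\in P_l\M P_l$, we apply this to $x=y^{1/2}a_l^{-1}P_l$. As $a_l^{-1}P_l$ commutes with $\M_l$ and lies between $0$ and $3/2$, we get a Pimsner-Popa inequality:
$$y\leq\E_l(a_l^{-1}P_ly)\leq\tfrac32\,\E_l(y).$$
Suppose that $\M_lP_l\neq P_l\M P_l$. Then some self-adjoint $d\in P_l\M P_l$ of norm $1$ is orthogonal to $\M_lP_l$, that is, $\E_l(d)=0$. Changing its sign if needed, $y=P_l+d$ is positive with norm $2$. But $y\leq\frac32\E_l(P_l)\leq\frac32$, a contradiction.
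\end{proof}

The other two assertions rely on the next observation.

\begin{lem}\label{lem:basis}
Let $q$, $\psi:q\M q\to\M_n$ and $v\neq0$ satisfy \eqref{eq:popa}, with $v\in q\M$ a partial isometry. Then the central support of $q$ dominates a nonzero tame projection.
\end{lem}

\begin{proof}
Replacing $q$ by $vv^*\leq q$ and restricting $\psi$, we may assume that $vv^*=q$. Choose $k$ such that $c=1_{[1/k,1]}(\T(q))$ is nonzero. Lemma \ref{lem:layer}, for $h=kq$ and $r=c$, gives $w_1,\dots,w_k$ with $\sum_iw_i^*w_i=c$ and $w_iw_i^*\leq q$. Put $m_i=w_i^*v$, so that $\sum_im_im_i^*=c$.

For $x\in\M$, let $x_{ji}=w_jxw_i^*\in q\M q$. By \eqref{eq:popa} and its adjoint,
$$xm_i=\sum_jm_j\psi(x_{ji})\qquad\textrm{and}\qquad m_j^*x=\sum_i\psi(x_{ji})m_i^* .$$
For $l\geq n$ we have $\psi(x_{ji})\in\M_l$, and hence
$$x\sum_im_i\E_l(m_i^*)=\sum_{i,j}m_j\E_l\big(\psi(x_{ji})m_i^*\big)=\sum_jm_j\E_l(m_j^*x).$$
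This is \eqref{eq:tame} for $x\in\M$. It extends to $L_1(\M)$ by continuity.
\end{proof}

\begin{proof}[Proof of {\rm (ii)} and {\rm (iii)}]
Let $c_0\leq z_*$ be a nonzero central projection. The product of a corner by a central projection is a corner, so $c_0$ dominates a nonzero $n$-corner $P$ for some $n$. The map $b\mapsto bP$ restricts to an isomorphism from a direct summand of $\M_n$ onto $P\M P$. Its inverse $\psi$ satisfies \eqref{eq:popa} with $q=v=P$. By Lemma \ref{lem:basis}, $c_0$ dominates a nonzero tame projection, and (ii) follows by maximality.

If (iii) failed, then (K5) and Lemma \ref{lem:basis} would give a nonzero tame projection below $1-z_*$. By (i) it would dominate a nonzero corner, against the definition of $z_*$.
\end{proof}

\section{Examples}\label{sec:ex}

We first justify \eqref{eq:formula}. Recall that $z_2=z_*$ when $\M$ is of type II$_1$.

\begin{prop}\label{prop:formula}
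For any filtration, $\displaystyle\lim_{l\to\infty}\sup_{\|x\|_\infty\leq1}\|x-\E_l(x)\|_2^2=\tau(1-z_*)$.
\end{prop}

\begin{proof}
The suprema decrease with $l$. They are at least $\tau(1-z_*)$, by Lemma \ref{lem:structure} (iii) with $r=1-z_*$.

Conversely, let $c$ be tame, let $x$ be a contraction, and put $b_i=m_i^*-\E_l(m_i^*)$. By \eqref{eq:tame},
$$xa_l-c\,\E_l(x)=\sum_im_i\big(\E_l(b_ix)-b_i\E_l(x)\big).$$
So $\|(x-\E_l(x))c\|_2\leq\|c-a_l\|_2+2\sum_i\|b_i\|_2$, which tends to $0$ uniformly in $x$. By Lemma \ref{lem:structure} (ii), $\|(x-\E_l(x))z_*\|_2$ also tends to $0$ uniformly in $x$. The upper bound now follows from
$$\|x-\E_l(x)\|_2^2=\tau\big(x^*(x-\E_l(x))\big)\leq\|(x-\E_l(x))z_*\|_2+\tau(1-z_*)^{1/2}\|x-\E_l(x)\|_2 .\qedhere$$
\end{proof}

{\it Filtrations with $z_2=0$.} Let $\M$ be of type II$_1$. If all the $\M_n$ are of type I, for instance finite dimensional, there is no nonzero corner, since $P\M P$ is of type II$_1$ and $\M_nP$ is of type I. By \eqref{eq:formula}, we also have $z_2=0$ whenever each $\E_n$ takes arbitrarily small values in $L_2$ on the unitary group. This applies to the dyadic filtration of $L_\infty(0,1)\overline\otimes\R$, and to the filtration of $L(\mathbb F_\infty)$ by the $L(\mathbb F_n)$. It also applies to the filtration of \cite{HoRi}, where the cyclic shift $u$ in the tensor factor $M_N$ satisfies $\|\E_n(u)\|_2^2\leq n/N$. In all these cases, every positive integrable distribution outside $L_2$ is realized by an element that diverges everywhere on $1$.

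\smallskip
{\it A filtration with $z_1=1$.} Let $(P_n)_{n\geq0}$ be a strictly increasing sequence of nonzero projections of $\R$ tending to $1$. For $\M_n=P_n\R P_n\oplus\mathbb C(1-P_n)$, each $P_n$ is a split corner. All $L_1$-bounded martingales converge a.u.

\smallskip
{\it A filtration with $z_1=0$ and $z_2=1$.} Keep the same projections. As all the nonzero reductions of $\R$ are isomorphic, we may fix isomorphisms $\psi_j:P_j\R P_j\to(P_{j+1}-P_j)\R(P_{j+1}-P_j)$. Set
$$\M_n=\big\{x\in\R\;:\;xP_j=P_jx\ \textrm{ and }\ x(P_{j+1}-P_j)=\psi_j(xP_j)\ \textrm{ for all }j\geq n\big\}.$$
These are increasing unital von Neumann subalgebras, and $x\mapsto xP_n$ is an isomorphism from $\M_n$ onto $P_n\R P_n$. Hence they generate $\R$, and $P_n$ is an $n$-corner, so $z_2=1$. Each $\M_n$ is a proper subfactor. A nonzero split $n$-corner would be central in $\M_n$, hence equal to $1$, and this would force $\M_n=\R$. So $z_1=0$. For this filtration, $L_p$-martingales converge a.u. for every $p>1$, while a generic positive element of $L_1(\R)$ diverges everywhere.

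\end{document}
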